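\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\mkv}{\leftrightarrow}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\mat}[1]{\mathbf{#1}}
\newcommand{\tp}{\mathsf{T}}
\newcommand{\Reg}{\mathcal{R}_{\mathrm{CDIB}}}
\newcommand{\Rin}{\mathcal{R}_{\mathrm{CDIB}}^{\mathrm{inner}}}
\allowdisplaybreaks

\title{Collaborative Information Bottleneck:\\ All Rounds and Arbitrary Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Collaborative Distributed Information Bottleneck (CDIB) problem, two encoders observing $X_1$ and $X_2$ converse for $K$ rounds, and a listener wants the conversation to be informative about a hidden variable $Y$. Vera, Rey Vega and Piantanida gave an inner bound to the complexity-relevance region, and showed that it is tight when $K=1$ and the observations are independent given $Y$. We prove that under the same hypothesis it is tight for every $K$. We then ask what remains without the hypothesis. For every source and every $K$, the bound loses at most $I(X_1;X_2|Y)$ in relevance, and no smaller multiple of this quantity suffices. An exact computable formula for all sources does not exist: already for $K=1$, no algorithm can determine the optimal relevance of a finite source with rational probabilities to within one bit. This last result follows from $\mathrm{MIP}^*=\mathrm{RE}$ and a new converse for a family of Gaussian sources.
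\end{abstract}

\begin{IEEEkeywords}
Information Bottleneck; Interactive source coding; CEO problem; Logarithmic loss; Single-letter characterization; Computability.
\end{IEEEkeywords}

\section{Introduction}

Data about a quantity of interest are often collected at several sites, and what can be learned from them is limited by how much the sites may transmit. On a shared medium every message has two uses. It informs the final listener, and it helps the other sites decide what to say next. A basic question is how much information about the hidden quantity a conversation of given length can carry.

We study this question in the \emph{Collaborative Distributed Information Bottleneck} (CDIB) model of Vera, Rey Vega and Piantanida~\cite{vera}. There, \emph{complexity} is the rate spent by each of two encoders, and \emph{relevance} is the mutual information per letter between their messages and the hidden sequence.

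\subsection{Related Work}

With one encoder, the problem is the Information Bottleneck~\cite{tishby}, whose single-letter solution goes back to~\cite{ww}. Courtade and Weissman~\cite{cw} solved the version with several encoders that do not hear each other and whose observations are independent given the hidden variable. This is the CEO problem under logarithmic loss. Interactive source coding between two terminals, with no outside listener, was solved by Kaspi~\cite{kaspi}. A lower bound on the sum-rate of the CEO problem with interacting encoders appears in~\cite{prt}.

For the CDIB problem, \cite[Theorem~2]{vera} gives an inner bound for all sources and any number $K$ of rounds. Under the Markov chain $X_1\mkv Y\mkv X_2$, that paper also gives an outer bound and shows that the two bounds agree for $K=1$~\cite[Theorems~3 and~4]{vera}. It further solves the case $K=1$ with $X_1\mkv X_2\mkv Y$. The cases of several rounds and of general sources were left open, and we know of no later work that settles either.

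The linear codes of K\"orner and Marton~\cite{km} show that general sources can behave very differently from conditionally independent ones. Recently, several network capacities have been shown to be uncomputable; see Wydaeghe~\cite{wyd} and the references there. In~\cite{wyd}, the theorem $\mathrm{MIP}^*=\mathrm{RE}$ of Ji, Natarajan, Vidick, Wright and Yuen~\cite{mip} is applied to Gaussian networks with many nodes, whose senders choose subspaces of a long block.

\subsection{Contributions}

We first show that, when $X_1\mkv Y\mkv X_2$, the inner bound of~\cite{vera} is the complexity-relevance region for every $K$. The converse of~\cite{vera} places the past of $Y^n$ in its auxiliary variable. We use Kaspi's auxiliary variable instead, which does not involve $Y^n$ at all. It may overstate the sum-rate, but it then overstates the relevance by at least as much. As in~\cite{cw}, one excess can be traded for the other.

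The natural next goal is to remove the Markov chain. Our converse does so approximately: for all sources, the inner bound is within $I(X_1;X_2|Y)$ of the optimal relevance, and the coefficient $1$ is best possible for each $K$.

We then prove that the chain cannot be removed exactly, because the one-round region of a general finite source is not computable. The idea of encoding a nonlocal game in subspaces of a Gaussian block is taken from~\cite{wyd}. What is new here is a source with only two encoders in which the first must choose a subspace, together with a converse that extracts this subspace from an arbitrary code.

Section~\ref{sec:cdib} defines the problem and states the results. Section~\ref{sec:conv} proves the converse for all $K$. Section~\ref{sec:gauss} treats the Gaussian sources and proves uncomputability. Section~\ref{sec:binary} shows that the coefficient $1$ is sharp, and Section~\ref{sec:summary} concludes. An achievability proof and the reduction from nonlocal games are in the appendices.

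\subsection*{Conventions and Notations}

We write $X^n=(X_1,\dots,X_n)$, $X_{[s:t]}=(X_s,\dots,X_t)$, and $X\mkv Y\mkv Z$ for a Markov chain. Binary entropy is $h_2$. Information is in bits, except in Section~\ref{sec:gauss} and Appendix~\ref{app:ach}, where it is in nats. For vectors, $|\cdot|$ is the Euclidean norm. For matrices, $\langle\mat A,\mat B\rangle=\tr\mat A^\tp\mat B$, $\|\cdot\|$ is the associated Frobenius norm, and $\preceq$ is the positive semidefinite order. All projections are real and orthogonal.

\section{Collaborative Distributed Information Bottleneck}\label{sec:cdib}

\subsection{Problem statement}

Let $(X_1^n,X_2^n,Y^n)$ consist of $n$ independent copies of a triple with pmf $p(x_1,x_2,y)$ on finite alphabets.

\begin{definition}[Codes and complexity-relevance region~\cite{vera}]
A $K$-round code produces messages $I_1,J_1,\dots,I_K,J_K$ in this order, where $I_l\in\mathcal I_l$ is a function of $(X_1^n,J^{l-1})$ and $J_l\in\mathcal J_l$ is a function of $(X_2^n,I^l)$. Its rates and its relevance are
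\[
\frac1n\sum_{l}\log|\mathcal I_l|,\qquad \frac1n\sum_l\log|\mathcal J_l|,\qquad \frac1nI(Y^n;I^KJ^K).
\]
The region $\Reg(K)$ consists of the $(R_1,R_2,\mu)\in\mathbb R^3_{\ge0}$ such that, for every $\eta>0$ and all large $n$, some code has rates at most $R_1+\eta$ and $R_2+\eta$ and relevance at least $\mu-\eta$.
\end{definition}

Given finite random variables $\{V_{1,l},V_{2,l}\}_{l=1}^K$, put $W_{1,l}=\{V_{1,k},V_{2,k}\}_{k<l}$ and $W_{2,l}=(W_{1,l},V_{1,l})$. Call the family \emph{admissible} if, for all $l$,
\begin{equation}\label{eq:adm}
V_{1,l}\mkv(X_1,W_{1,l})\mkv(X_2,Y),\qquad V_{2,l}\mkv(X_2,W_{2,l})\mkv(X_1,Y).
\end{equation}
We abbreviate $W=W_{1,K+1}$ and $W'=W_{2,K}$. Let $\Rin(K)$ be the set of nonnegative triples that satisfy, for some admissible family,
\begin{equation}\label{eq:inner}
\begin{aligned}
R_1&\ge I(X_1;W|X_2),\\
R_2&\ge I(X_2;V_{2,K}|W')+I(X_2;W'|X_1),\\
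R_1+R_2&\ge I(X_1X_2;W),\\
\mu&\le I(Y;W).
\end{aligned}
\end{equation}
By~\cite[Theorem~2]{vera}, $\Rin(K)\subseteq\Reg(K)$ for every source, and the auxiliary alphabets can be bounded explicitly in terms of $|\mathcal X_1|$, $|\mathcal X_2|$ and $K$. Hence $\Rin(K)$ is closed. It is convex, since a time-sharing variable can be included in $V_{1,1}$. We denote by $\mu_K(R_1,R_2)$ and $\mu_K^{\mathrm{inner}}(R_1,R_2)$ the largest relevance at rates $(R_1,R_2)$ in $\Reg(K)$ and in $\Rin(K)$.

\subsection{Characterization of the complexity-relevance region when $X_1\mkv Y\mkv X_2$}

\begin{theorem}[Complexity-relevance region for every $K$]\label{thm:ceo}
If $X_1\mkv Y\mkv X_2$, then $\Reg(K)=\Rin(K)$ for every $K\ge1$.
\end{theorem}
\begin{IEEEproof}
This is the case $I(X_1;X_2|Y)=0$ of Theorem~\ref{thm:gap} below.
\end{IEEEproof}

\begin{remark}
The converse applies to each individual code, with no error term. So if the number of rounds may grow with $n$, the region under this Markov chain is the closure of $\bigcup_K\Rin(K)$.
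\end{remark}

\subsection{Bounds to the complexity-relevance region for arbitrary sources}

\begin{theorem}[Sharp gap for arbitrary sources]\label{thm:gap}
For every finite source, every $K\ge1$ and all $R_1,R_2\ge0$,
\begin{equation}\label{eq:gap}
0\le\mu_K(R_1,R_2)-\mu_K^{\mathrm{inner}}(R_1,R_2)\le I(X_1;X_2|Y).
\end{equation}
For no $K$ does this remain true with the right side multiplied by a constant smaller than $1$.
\end{theorem}
\begin{IEEEproof}
The upper bound is proved in Section~\ref{sec:conv}, and its sharpness in Section~\ref{sec:binary}.
\end{IEEEproof}

One might hope to close this gap with a more elaborate single-letter region. The next theorem excludes that.

\begin{theorem}[Uncomputability for arbitrary sources]\label{thm:uncomp}
No algorithm, given a rational pmf $p(x_1,x_2,y)$ on finite alphabets and rational rates $R_1,R_2\ge0$, always outputs a number within one bit of the one-round relevance $\mu_1(R_1,R_2)$.
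\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:gauss}.
\end{IEEEproof}

\begin{remark}
The proof shows that the maximum of a linear function over $\Reg(1)$ cannot be approximated algorithmically. For a region such as~\eqref{eq:inner}, this maximum can be found by a grid search over the test channels. Thus no region of that kind equals $\Reg(1)$ for all sources, as long as the numbers of letters and auxiliary variables, and the sizes of their alphabets, are computably bounded. Formulas with unbounded alphabets, such as the one for broadcast channels in~\cite{salek}, are not excluded.
\end{remark}

\section{Converses in Theorems~\ref{thm:ceo} and~\ref{thm:gap}}\label{sec:conv}

Fix a code. Let $T=(I^K,J^K)$ be its transcript, let $T'=(I^K,J^{K-1})$, and put $\Delta=I(X_1;X_2|Y)$.

\subsection{Single-letterization}

\begin{lemma}\label{lem:single}
There is an admissible family such that both $(S,U)=(T,W)$ and $(S,U)=(T',W')$ satisfy
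\begin{align}
&nI(X_1;U|X_2)=H(S|X_2^n),\qquad nI(X_2;U|X_1)=H(S|X_1^n),\label{eq:s1}\\
&\delta_S\triangleq I(X_1X_2;U)-\tfrac1nH(S)\ge0,\label{eq:s2}\\
&I(Y;U)\ge\tfrac1nI(Y^n;S)+\delta_S-\Delta.\label{eq:s3}
\end{align}
\end{lemma}

Relations like~\eqref{eq:s1} and~\eqref{eq:s2} are familiar from two-way source coding and interactive key generation~\cite{kaspi,tyagi}. The point of the lemma is~\eqref{eq:s3}.

\begin{IEEEproof}
Let $C_t=(X_{1[1:t-1]},X_{2[t+1:n]})$. For any initial segment $S$ of the transcript,
\begin{equation}\label{eq:rect}
X_{1[t+1:n]}\mkv(S,C_t,X_{1t})\mkv(X_{2[1:t]},Y_t),\qquad
X_{2[1:t-1]}\mkv(S,C_t,X_{2t})\mkv(X_{1[t:n]},Y_t).
\end{equation}
Without $S$, these chains hold because the source is memoryless. They survive conditioning on $S$ because each event $\{S=s\}$ has the form $\{X_1^n\in\mathcal A_s\}\cap\{X_2^n\in\mathcal B_s\}$.

Let $Q$ be uniform on $[1:n]$ and independent of the sources, and identify $(X_1,X_2,Y)$ with the $Q$-th letter. Set $V_{1,1}=(Q,C_Q,I_1)$, $V_{1,l}=I_l$ for $l\ge2$, and $V_{2,l}=J_l$. The pair $(Q,C_Q)$ is independent of $(X_1,X_2,Y)$, so~\eqref{eq:rect} gives~\eqref{eq:adm}. In both cases of the lemma, $U=(Q,C_Q,S)$.

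The chain rule, in increasing order for $X_1^n$ and in decreasing order for $X_2^n$, together with~\eqref{eq:rect} gives
\[
H(X_1^n|SX_2^n)=nH(X_1|UX_2),\qquad H(X_2^n|SX_1^n)=nH(X_2|UX_1).
\]
Since $S$ is a function of $(X_1^n,X_2^n)$, this proves~\eqref{eq:s1}. Adding $H(X_2^n|S)\ge nH(X_2|U)$ to the first equality proves~\eqref{eq:s2}. Next,
\begin{align*}
H(X_1^nX_2^n|SY^n)&=H(X_1^n|SX_2^nY^n)+H(X_2^n|SX_1^nY^n)+I(X_1^n;X_2^n|SY^n)\\
&\stackrel{(a)}{\le}nH(X_1|UX_2Y)+nH(X_2|UX_1Y)+I(X_1^n;X_2^n|SY^n)\\
&\stackrel{(b)}{\le}nH(X_1X_2|UY)+n\Delta,
\end{align*}
where
\begin{itemize}
\item step $(a)$ uses the same two chain rules and removes conditioning;
\item step $(b)$ uses $I(X_1^n;X_2^n|SY^n)\le I(X_1^n;X_2^n|Y^n)$. This standard inequality~\cite{ac} holds one message at a time, since each message is a function of the earlier ones and of one of $X_1^n,X_2^n$.
\end{itemize}
Hence $I(X_1X_2;U|Y)\le\frac1nH(S|Y^n)+\Delta$. By~\eqref{eq:adm} we have $U\mkv(X_1,X_2)\mkv Y$, so
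\[
I(Y;U)=I(X_1X_2;U)-I(X_1X_2;U|Y)\ge\tfrac1nH(S)+\delta_S-\tfrac1nH(S|Y^n)-\Delta,
\]
which is~\eqref{eq:s3}.
\end{IEEEproof}

\subsection{Converse result for Theorem~\ref{thm:gap}}

Let $\mathcal C$ be the region defined by~\eqref{eq:inner} with negative $\mu$ allowed. Let $r_1,r_2$ be the rates of the code and $\nu$ its relevance. Since $\mathcal C$ is closed, it suffices to show that $(r_1,r_2,\nu-\Delta)\in\mathcal C$.

\subsubsection{Two points of $\mathcal C$}
Put $h=\frac1nH(J_K|T')$. The transcript is determined by $(I^K,X_2^n)$, and $T'$ is determined by $(J^{K-1},X_1^n)$. Therefore
\[
nr_1\ge H(T|X_2^n),\qquad nr_2\ge H(T'|X_1^n)+nh,\qquad n(r_1+r_2)\ge H(T)=H(T')+nh.
\]
By~\eqref{eq:adm} and~\eqref{eq:s2},
\[
I(X_2;V_{2,K}|W')=I(X_1X_2;W)-I(X_1X_2;W')\le h+\delta_T .
\]
So Lemma~\ref{lem:single} gives
\begin{equation}\label{eq:p1}
(r_1,\ r_2+\delta_T,\ \nu+\delta_T-\Delta)\in\mathcal C .
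\end{equation}
Now replace $V_{2,K}$ by a constant, and use the lemma for $T'$ together with $\frac1nI(Y^n;T')\ge\nu-h$. This gives
\begin{equation}\label{eq:p2}
(r_1+\delta_{T'},\ r_2-h,\ \nu-h+\delta_{T'}-\Delta)\in\mathcal C .
\end{equation}

\subsubsection{Supporting hyperplanes}
The set $\mathcal C$ is closed and convex, and it is preserved by raising a rate or lowering the relevance. If $(r_1,r_2,\nu-\Delta)\notin\mathcal C$, there are therefore $\alpha,\beta,\kappa\ge0$ such that $\alpha R_1+\beta R_2-\kappa\mu$ is strictly smaller at this point than at every point of $\mathcal C$.

If $\beta\le\kappa$, this contradicts~\eqref{eq:p1}. If $\alpha\le\kappa<\beta$, it contradicts~\eqref{eq:p2}. If $\alpha,\beta>\kappa$, the value at our point is nonnegative because $\nu\le r_1+r_2$, and this contradicts $(0,0,0)\in\mathcal C$. The upper bound in~\eqref{eq:gap} follows. \hfill$\blacksquare$

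\section{Gaussian Source Models}\label{sec:gauss}

\subsection{A source whose first encoder observes the noise}

Fix a positive semidefinite $2d\times2d$ matrix $\mat A$ with real algebraic entries, and an integer $c\ge1$. We regard a block of $n$ letters from $\mathbb R^{2d}$ as a vector in $\mathbb R^{2d}\otimes\mathbb R^n=\mathbb R^{dn}\times\mathbb R^{dn}$. Put $\mat A_n=\mat A\otimes\mat I_n$ and $\mathcal E=\mathbb R^{dn}\times\{0\}$. For a projection $\Pi$ on $\mathbb R^{dn}$ let $\tilde\Pi=\Pi\oplus\mat I_{dn}$, and define
\begin{equation}\label{eq:v}
v(\mat A,c)=\sup_{n,\,\Pi}\ \frac1n\Big(\frac12\|\tilde\Pi\mat A_n\tilde\Pi\|^2-c\tr\Pi\Big)\ \ge0 .
\end{equation}

\begin{lemma}\label{lem:hard}
No algorithm approximates $v(\mat A,c)$ to a prescribed accuracy from $(\mat A,c)$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:hard}.
\end{IEEEproof}

For a small rational $\epsilon>0$, put $L=\ln(1/\epsilon)$ and $\Lambda=\mat I+\epsilon\mat A$. Let $N\in\mathbb R^d$ and $Z,G\in\mathbb R^{2d}$ be independent standard Gaussian vectors, and consider the source
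\begin{equation}\label{eq:source}
X_1=N,\qquad X_2=Z+(N,0),\qquad Y=\epsilon\Lambda^{1/2}Z+G .
\end{equation}
For any finite source $p$, define
\begin{equation}\label{eq:phi}
\Phi(p)=\sup_{R_1,R_2\ge0}\Big(\frac{2}{\epsilon^4}\,\mu_1(R_1,R_2)-\frac{2}{\epsilon^2}R_2-\frac{2c}{L}R_1\Big).
\end{equation}

The idea behind these choices is as follows. Since $Y$ is a very weak observation of $Z$, relevance acts as a quadratic reward for estimating $Z$. At the prices in~\eqref{eq:phi}, encoder 2 barely profits from describing $Z$, so it can use a direction only if the noise there has been reduced to variance of order $\epsilon$. This costs encoder 1 about $L/2$ nats per dimension. Encoder 1 thus selects a subspace and pays for its dimension, as in~\eqref{eq:v}.

In this section and in Appendix~\ref{app:ach}, the constants in $O(\cdot)$ and the threshold below which $\epsilon$ is taken depend only on $d$, $c$ and an upper bound on $\|\mat A\|$, and are computable from these. In particular, they do not depend on $n$ or on the code.

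\begin{theorem}[Tradeoff of the quantized Gaussian source]\label{thm:gauss}
From $(\mat A,c,\epsilon)$ one can compute finite quantizers for $X_1$, $X_2$ and $Y$ in~\eqref{eq:source} such that the pmf $p$ of the quantized triple is positive and computable, and
\[
|\Phi(p)-v(\mat A,c)|=O(L^{-1/6}).
\]
\end{theorem}

The quantizers and the lower bound on $\Phi(p)$ are given in Appendix~\ref{app:ach}. We now prove the upper bound, which holds for all quantizers.

\subsection{Converse result for Theorem~\ref{thm:gauss}}

We use two standard facts. First, let $V$ be a standard Gaussian vector independent of $T$, and put $w=\E[V|T,J]$ and $\mat Q=\E[ww^\tp|T]$. The Gaussian maximum-entropy bound gives
\begin{equation}\label{eq:maxent}
2I(V;J|T)\ge-\E\ln\det(\mat I-\mat Q)\ge\E|w|^2+\tfrac12\E\|\mat Q\|^2 .
\end{equation}
Second, let $V$ be any random vector with finite moments. Let $U_\gamma=V+\gamma^{-1/2}G$, where $G$ is standard Gaussian and independent of $(V,T)$, and put $\Sigma_\gamma=\Cov(V|T,U_\gamma)$. Then~\cite{gsv,pp,hn}
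\begin{equation}\label{eq:immse}
2I(V;U_\gamma|T)=\int_0^\gamma\E\tr\Sigma_s\,ds,\qquad
\frac{d}{d\gamma}\E\tr\Sigma_\gamma=-\E\|\Sigma_\gamma\|^2,\qquad
\nabla_u\E[V|T,U_\gamma=u]=\gamma\Sigma_\gamma .
\end{equation}

The main step is a converse for the quadratic reward.

\begin{lemma}\label{lem:core}
Let $Z$ be standard Gaussian in $\mathbb R^{2dn}$. Let $N$ be an independent Gaussian vector in $\mathcal E$ whose covariance on $\mathcal E$ lies between $\frac12\mat I$ and $2\mat I$. Let $M=f(N)$ and $J=g(M,Z+N)$ take finitely many values, and put $m=\E[Z|M,J]$. Then
\[
\Gamma\triangleq\E\big[m^\tp(\mat I+\epsilon\mat A_n)m\big]-2H(J|M)-\frac{2c\epsilon^2}{L}H(M)\le n\epsilon^2\big(v(\mat A,c)+O(L^{-1/6})\big).
\]
\end{lemma}

\begin{IEEEproof}
We may assume that $\Gamma\ge0$.

\emph{1) The excess rate of encoder 2.} Put
\[
e=2H(J|M)-\E|m|^2,\qquad w=\E[Z|N,J],\qquad \mat Q=\E[ww^\tp|N].
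\]
We have $H(J|M)=I(J;N|M)+I(J;Z|N)$ and $m=\E[w|M,J]$. So~\eqref{eq:maxent} gives
\begin{equation}\label{eq:e}
e\ge2I(J;N|M)+\E|w-m|^2+\tfrac12\E\|\mat Q\|^2 ,
\end{equation}
and Jensen's inequality gives
\begin{equation}\label{eq:Gamma}
\Gamma\le\epsilon\,\E\langle\mat A_n,\mat Q\rangle-e-\frac{2c\epsilon^2}{L}H(M).
\end{equation}
Since $\Gamma\ge0$, these imply $e\le\epsilon\|\mat A_n\|\sqrt{2e}$. Using $\E|w|^2=\E\tr\mat Q$, we obtain
\begin{equation}\label{eq:sizes}
e=O(\epsilon^2n),\qquad \E|m|^2\le\E|w|^2=O(\epsilon n).
\end{equation}

\emph{2) Linearization of the estimate.} Write $m=\psi_M(N+Z)$, where $\psi_M$ is bounded. Let $B_t$ be a standard Brownian motion, independent of $N$, with $B_1=Z$. For $t<1$ put $F_t(x)=\E\psi_M(x+B_1-B_t)$, with $M$ held fixed. Then $F_t(N+B_t)=\E[m|N,B_t]$. We claim that
\begin{equation}\label{eq:half}
\E|F_{1/2}(N+B_{1/2})|^2\le2e .
\end{equation}
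To see this, let $u=2\,\E[B_1-B_{1/2}|N,B_{1/2},J]$. Apply~\eqref{eq:maxent} to $\sqrt2B_{1/2}$ given $N$, and to $\sqrt2(B_1-B_{1/2})$ given $(N,B_{1/2})$. The sum of the two bounds yields
\[
\E|w|^2+\E|u|^2\le4H(J|N)\le2e+2\E|m|^2 .
\]
Also $\E\langle m,u\rangle=\E\langle m,Z\rangle=\E|m|^2$, because $\E[B_1-B_{1/2}|N,Z]=Z/2$. Hence $\E|m-u|^2=\E|u|^2-\E|m|^2\le2e$. Since $\E[u|N,B_{1/2}]=0$, the claim follows by Jensen's inequality.

Given $N$, expand $z\mapsto\psi_M(N+z)$ in Hermite polynomials, and let $a_k$ be the mean squared norm of the part of degree $k$. The part of degree $0$ is $F_0(N)$. The part of degree $1$ is $\mat Pz$, where
\[
\mat P=\E[mZ^\tp|N]=\E[mw^\tp|N].
\]
As a function of $B_t$, the degree-$k$ part of $F_t(N+B_t)$ has mean squared norm $t^ka_k$, and its Jacobian has mean squared norm $kt^{k-1}a_k$. Thus~\eqref{eq:half} says that $\sum_k2^{-k}a_k\le2e$. For $t\le1/4$, summing over $k\ge2$ gives
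\begin{align}
&F_t(N+B_t)=F_0(N)+\mat PB_t+\rho_t,\qquad\E|\rho_t|^2\le8t^2e,\label{eq:lin}\\
&\E\|\nabla F_t(N+B_t)-\mat P\|^2\le16te.\label{eq:grad}
\end{align}
These statements depend only on the joint law of $(N,B_t)$. From now on we apply them with a new Brownian motion $B$, independent of $(N,Z)$.

\emph{3) Observing the noise.} Put $U_\gamma=N+B_{1/\gamma}$ and
\[
\hat N_\gamma=\E[N|M,U_\gamma],\qquad\Sigma_\gamma=\Cov(N|M,U_\gamma),\qquad D_\gamma=\E[N|M,J,U_\gamma]-\hat N_\gamma .
\]
Clearly $\E\tr\Sigma_\gamma\le dn\min(2,1/\gamma)$. The first identity in~\eqref{eq:immse} and the bound~\eqref{eq:e} give
\begin{equation}\label{eq:D}
\int_0^{1/\epsilon}\E|D_\gamma|^2d\gamma=2I(J;U_{1/\epsilon}|M)\le2I(J;N|M)\le e .
\end{equation}
The second identity and integration by parts give
\begin{equation}\label{eq:Sig}
\int_0^{1/\epsilon}\gamma\,\E\|\Sigma_\gamma\|^2d\gamma\le\int_0^{1/\epsilon}\E\tr\Sigma_\gamma\,d\gamma=O(nL).
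\end{equation}
For $t=1/\gamma\le1/4$ we have
\begin{align*}
\E\langle m,D_\gamma\rangle&=\E\langle m,N-\hat N_\gamma\rangle\stackrel{(a)}{=}\E\langle F_0(N),N-\hat N_\gamma\rangle\\
&\stackrel{(b)}{=}\E\langle\mat PB_t,\hat N_\gamma\rangle-\E\langle\rho_t,N-\hat N_\gamma\rangle
\stackrel{(c)}{=}\E\langle\mat P,\Sigma_\gamma\rangle-\E\langle\rho_t,N-\hat N_\gamma\rangle,
\end{align*}
where
\begin{itemize}
\item step $(a)$ uses $m\mkv N\mkv U_\gamma$;
\item step $(b)$ uses~\eqref{eq:lin}, the identity $\E\langle\mat PB_t,N\rangle=0$, and the orthogonality of $N-\hat N_\gamma$ to $F_t(U_\gamma)$, which is a function of $(M,U_\gamma)$;
\item step $(c)$ is Gaussian integration by parts in $B_t$ given $N$, with the third identity in~\eqref{eq:immse}.
\end{itemize}
Integrate over $\gamma$ and apply the Cauchy--Schwarz inequality with~\eqref{eq:sizes}, \eqref{eq:lin} and~\eqref{eq:D}:
\begin{equation}\label{eq:PS}
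\int_{L+1}^{1/\epsilon}\E\langle\mat P,\Sigma_\gamma\rangle d\gamma\le\sqrt{\frac{e\,\E|m|^2}{\epsilon}}+\int_{L+1}^{\infty}\sqrt{\frac{8e\,dn}{\gamma^3}}\,d\gamma=O(\epsilon n).
\end{equation}

\emph{4) The directions left noisy by encoder 1.} Let a bar denote conditional expectation given $(M,U_L)$, and define
\[
\Theta=\frac1L\int_{L+1}^{1/\epsilon}\bar\Sigma_\gamma\,d\gamma .
\]
For $\gamma>L$, the variable $U_L$ is a degraded version of $U_\gamma$. Moreover, $(\gamma U_\gamma-LU_L)/(\gamma-L)$ equals $N$ plus noise of covariance $\mat I/(\gamma-L)$ independent of $(N,U_L)$. Hence $\bar\Sigma_\gamma\preceq\mat I/(\gamma-L)$. It follows that $0\preceq\Theta\preceq\mat I$, and $\Theta$ is supported on $\mathcal E$.

By~\eqref{eq:grad} with $t=1/L$, we have $\E\|\mat P-\bar{\mat P}\|^2\le16e/L$. So, by~\eqref{eq:Sig} and the Cauchy--Schwarz inequality, replacing $\mat P$ by $\bar{\mat P}$ changes the left side of~\eqref{eq:PS} by at most
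\[
\Big(\frac{16e}{L}\int_1^{1/\epsilon}\frac{d\gamma}{\gamma}\Big)^{1/2}O(\sqrt{nL})=O(\epsilon n\sqrt L).
\]
Thus $\E\langle\bar{\mat P},\Theta\rangle\le O(\epsilon nL^{-1/2})$. By~\eqref{eq:e} and~\eqref{eq:sizes}, we also have
\[
|\E\langle\bar{\mat Q}-\bar{\mat P},\Theta\rangle|=|\E\langle w-m,\Theta w\rangle|=O(\epsilon^{3/2}n).
\]
Therefore
\begin{equation}\label{eq:QT}
\E\langle\bar{\mat Q},\Theta\rangle=O(\epsilon nL^{-1/2}).
\end{equation}
On the other hand, $2I(N;U_{1/\epsilon})\ge dn(L-\ln2)$ and $\int_0^{L+1}\E\tr\Sigma_\gamma\,d\gamma=O(n\ln L)$. So~\eqref{eq:immse} gives
\begin{equation}\label{eq:HM}
2H(M)\ge2I(N;U_{1/\epsilon})-2I(N;U_{1/\epsilon}|M)\ge L\,(dn-\E\tr\Theta)-O(n\ln L).
\end{equation}

\emph{5) Rounding to a projection.} Let $\eta=L^{-1/6}$, and let $\Pi$ be the spectral projection of $\Theta|_{\mathcal E}$ for the interval $[0,\eta]$. Then
\[
dn-\tr\Theta\ge(1-\eta)\tr\Pi,\qquad\mat I-\tilde\Pi\preceq\Theta/\eta .
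\]
By~\eqref{eq:QT}, $\E\langle\bar{\mat Q},\mat I-\tilde\Pi\rangle=O(\epsilon n\eta^2)$. Put $\mat H=\tilde\Pi\mat A_n\tilde\Pi$. Since $\mat A_n-\mat H=(\mat I-\tilde\Pi)\mat A_n+\tilde\Pi\mat A_n(\mat I-\tilde\Pi)$ and $\bar{\mat Q}\succeq0$,
\[
|\E\langle\mat A_n-\mat H,\bar{\mat Q}\rangle|\le2\|\mat A\|\sqrt{\E\tr\bar{\mat Q}\cdot\E\langle\bar{\mat Q},\mat I-\tilde\Pi\rangle}=O(\epsilon n\eta).
\]
Insert this, the bound~\eqref{eq:HM} and $e\ge\frac12\E\|\bar{\mat Q}\|^2$ into~\eqref{eq:Gamma}. We get
\[
\Gamma\le\E\Big[\epsilon\langle\mat H,\bar{\mat Q}\rangle-\tfrac12\|\bar{\mat Q}\|^2-c\epsilon^2\tr\Pi\Big]+O(\epsilon^2n\eta)
\le\epsilon^2\,\E\Big[\tfrac12\|\mat H\|^2-c\tr\Pi\Big]+O(\epsilon^2n\eta).
\]
The last bracket is at most $n\,v(\mat A,c)$ for every realization of $\Pi$.
\end{IEEEproof}

We now pass from the quadratic reward to relevance. A one-round code for a quantized source is also a code for~\eqref{eq:source}, with no smaller relevance. Call its messages $M\in\mathcal I_1$ and $J\in\mathcal J_1$. Let $Y^n_s=\sqrt s\,\Lambda^{1/2}Z^n+G^n$, where matrices act on each letter, so that $Y^n=Y^n_{\epsilon^2}$. Then $I(Y^n;MJ)=I(Z^n;Y^n)-I(Z^n;Y^n|MJ)$, and~\eqref{eq:immse} gives
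\[
2I(Y^n;MJ)=\int_0^{\epsilon^2}\E\big|\Lambda^{1/2}\big(\E[Z^n|M,J,Y_s^n]-\E[Z^n|Y^n_s]\big)\big|^2ds .
\]
Choose $s\le\epsilon^2$ and a value of $Y^n_s$ given which this mean square is at least $2\epsilon^{-2}I(Y^n;MJ)$, and condition on that value.

Now $Z^n=z_0+\mat TZ'$, where $z_0$ is constant, $Z'$ is standard Gaussian and independent of $N^n$, and $\mat T\mat T^\tp=(\mat I+s\Lambda)^{-1}$. We take $\mat T$ upper triangular with positive diagonal. Then $\mat T=\mat I+O(\epsilon^2)$, and $\mat T$ preserves $\mathcal E$. Encoder 2 equivalently observes $Z'+\mat T^{-1}(N^n,0)$, and $\mat T^\tp\Lambda\mat T\preceq\mat I+\epsilon\mat A'$ for some $\mat A'=\mat A+O(\epsilon)\mat I\succeq0$. Apply Lemma~\ref{lem:core} with $\mat A'$, and note that $v(\mat A',c)=v(\mat A,c)+O(\epsilon)$. This yields
\[
\frac2{\epsilon^2}I(Y^n;MJ)-2\ln|\mathcal J_1|-\frac{2c\epsilon^2}{L}\ln|\mathcal I_1|\le n\epsilon^2\big(v(\mat A,c)+O(L^{-1/6})\big).
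\]
Division by $n\epsilon^2$ gives the upper bound in Theorem~\ref{thm:gauss}. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm:uncomp}}

We first show that the probabilities may be made rational. Suppose that $p'\ge(1-\eta)p$ pointwise, so that $p'=(1-\eta)p+\eta r$ for some pmf $r$. A $p'$-source is obtained from a $p$-source by replacing each letter, with probability $\eta$, by a fresh triple drawn from $r$. Let $\Omega$ record all the replacements. For any code with transcript $T$ run on the new source,
\[
I(Y'^n;T)\le I(Y'^n;\Omega)+I(Y'^n;T|\Omega)\le n\big(h_2(\eta)+\eta\ln|\mathcal Y|\big)+I(Y^n;T|\Omega).
\]
Fixing the best value of $\Omega$ gives a code for $p$ with the same rates. If also $p\ge(1-\eta)p'$, we conclude that
\[
|\Phi(p)-\Phi(p')|\le2\epsilon^{-4}\big(h_2(\eta)+\eta\ln|\mathcal Y|\big).
\]
The pmf in Theorem~\ref{thm:gauss} is positive and computable. So for any rational $\eta>0$ we can compute a rational $p'$ satisfying both inequalities.

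Suppose now that the algorithm in Theorem~\ref{thm:uncomp} exists. Grouping $k$ letters into one multiplies $\Reg(1)$ by $k$, so the algorithm gives $\mu_1$ to any accuracy. The function $\mu_1$ is nondecreasing and bounded by $\ln|\mathcal Y|$. Hence the supremum~\eqref{eq:phi} can be approximated on a finite grid of rates, and $\Phi(p')$ can be computed to any accuracy. By taking $\epsilon$ and then $\eta$ small, Theorem~\ref{thm:gauss} lets us approximate $v(\mat A,c)$ to any accuracy. This contradicts Lemma~\ref{lem:hard}. \hfill$\blacksquare$

\section{Binary Source Model}\label{sec:binary}

To show that Theorem~\ref{thm:gap} is sharp, we let the modulo-two sum of~\cite{km} select one of two long strings. Let $S_1$ be a uniform bit, let $Z\sim\mathrm{Bern}(q)$ with $0<q<1/2$, and let $A_0,A_1$ be uniform strings of $\ell$ bits, all independent. Put $S_2=S_1\oplus Z$ and
\[
X_1=S_1,\qquad X_2=(S_2,A_0,A_1),\qquad Y=A_Z .
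\]

\begin{theorem}[Gap for the binary model]\label{thm:binary}
If $q\ell\ge6$, then for every $K\ge1$,
\[
\mu_K(h_2(q),\ell)=\ell,\qquad\mu_K^{\mathrm{inner}}(h_2(q),\ell)\le\ell-1+h_2(q)+h_2\Big(\frac3{q\ell}\Big).
\]
\end{theorem}

Here $I(X_1;X_2|Y)\le1$. Letting $\ell\to\infty$ and then $q\to0$ proves the last assertion of Theorem~\ref{thm:gap}.

\begin{IEEEproof}
\emph{Achievability:} By Slepian--Wolf coding~\cite{sw}, any rate above $h_2(q)$ lets encoder 2 recover $S_1^n$ with vanishing error probability. It then sends its estimate of $Y^n$. By Fano's inequality, the relevance tends to $H(Y)=\ell$.

\emph{Bound on the inner region:} Take an admissible family with $I(X_1X_2;W)\le\ell+h_2(q)$. Then
\begin{equation}\label{eq:bin}
I(Y;W)\le\ell+h_2(q)-I(X_1X_2;W|Y).
\end{equation}
We may assume that $I(Y;W)\ge\ell-1$, and hence that $I(X_1X_2;W|Y)\le2$. By~\eqref{eq:adm}, $p(w|x_1,x_2)$ factors as $f(w,x_1)g(w,x_2)$, so $S_1\mkv(W,S_2)\mkv(A_0,A_1)$. Put $\theta_i(w,s)=H(A_i|W=w,S_2=s)/\ell\in[0,1]$. Then
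\[
\E\,\theta_Z(W,S_2)=\frac{H(Y|WS_1S_2)}{\ell}\le\frac1\ell,\qquad
\E\,\theta_{1-Z}(W,S_2)\ge\frac{H(A_{1-Z}|WS_1S_2Y)}{\ell}\ge1-\frac2\ell .
\]
Guess $Z$ to be an index that minimizes $\theta_i(W,S_2)$. An error requires $\theta_Z+1-\theta_{1-Z}\ge1$, so it has probability at most $3/\ell$. Thus
\[
\sum_{w,s_2}\min_{s_1}p(s_1,s_2,w)\le3/\ell .
\]
Now $p(s_1,s_2,w)=p(s_1,s_2)f(w,s_1)\tilde g(w,s_2)$ for some $\tilde g$, and $q/2\le p(s_1,s_2)\le1/2$. Hence $\sum_w\min_{s_1}p(s_1,w)\le3/(q\ell)$, and Fano's inequality gives $H(S_1|W)\le h_2(3/(q\ell))$. Since $S_1$ is independent of $Y$, we have $I(X_1X_2;W|Y)\ge1-H(S_1|W)$. Substitution in~\eqref{eq:bin} completes the proof.
\end{IEEEproof}

\section{Summary and Discussion}\label{sec:summary}

When the observations are independent given the hidden variable, the cooperative binning scheme of~\cite{vera} is optimal for any number of rounds. For other sources it loses at most $I(X_1;X_2|Y)$ in relevance, and it can lose nearly that much. Without a hypothesis on the source, the one-round region cannot be computed.

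We have proved uncomputability only for $K=1$. Lemma~\ref{lem:core} uses the fact that encoder 1 speaks before hearing encoder 2, and we leave open whether $\Reg(K)$ is computable for a fixed $K\ge2$. Extending Theorem~\ref{thm:ceo} to more than two encoders would also need a new idea, since the variable $C_t$ assigns the past to one encoder and the future to the other.

\appendices

\section{Achievability in Theorem~\ref{thm:gauss}}\label{app:ach}

Let a hat denote the rounding of each coordinate to the nearest multiple of $2^{-k}$ in $[-k,k]$. Choose $k$ so that
\[
\E|\hat X_i-X_i|^2<\epsilon^6\quad(i=1,2),\qquad I(Z;Y|\hat Y)<\epsilon^5 .
\]
These quantities are computable and tend to zero as $k\to\infty$, so a search finds such a $k$. The triple~\eqref{eq:source} is a nondegenerate Gaussian vector. Hence the pmf $p$ of $(\hat X_1,\hat X_2,\hat Y)$ is positive and computable.

Fix $n$ and $\Pi$, and put $\mat H=\tilde\Pi\mat A_n\tilde\Pi$. Below, all variables are blocks of $n$ letters, and $O(\cdot)$ for a matrix refers to the operator norm. With fresh standard Gaussian vectors $G_1,G_2$, set
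\[
V_1=\Pi\hat X_1+\sqrt{\epsilon/L}\,G_1,\qquad V_2=\sqrt\epsilon\,\mat H^{1/2}\big(\hat X_2-(V_1,0)\big)+G_2 .
\]
Apply~\eqref{eq:inner} with $K=1$ to the blocks, using the support lemma~\cite[Appendix~C]{egk} to make the auxiliary variables finite. This shows that
\[
\tfrac1n\big(I(\hat X_1;V_1),\ I(\hat X_2;V_2|V_1),\ I(\hat Y;V_1V_2)\big)\in\Reg(1).
\]

Since $\mat H^{1/2}=\mat H^{1/2}\tilde\Pi$, we can write
\[
V_2=\sqrt\epsilon\,\mat H^{1/2}(Z+\xi)+G_2,\qquad\xi=\hat X_2-X_2-\big(\hat X_1-X_1+\sqrt{\epsilon/L}\,G_1,\,0\big).
\]
The quantization errors have mean zero by symmetry, and they are independent across letters. So $\Cov\xi=O(\epsilon/L)$ and $\E[Z\xi^\tp]=O(\epsilon^3)$. Consequently,
\[
\Cov V_2=\mat I+\epsilon\mat H+O(\epsilon^2/L),\qquad\Cov Y=\mat I+O(\epsilon^2),\qquad
\mat C\triangleq\E[YV_2^\tp]=\epsilon^{3/2}\big((\mat I+\epsilon\mat A_n)^{1/2}\mat H^{1/2}+O(\epsilon^3)\big).
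\]
The Gaussian maximum-entropy bound gives
\begin{align*}
2I(\hat X_1;V_1)&\le\ln(1+2L/\epsilon)\tr\Pi\le L\tr\Pi+O(n\ln L),\\
2I(\hat X_2;V_2|V_1)&\le\ln\det\Cov V_2=\epsilon\tr\mat H-\tfrac12\epsilon^2\|\mat H\|^2+O(n\epsilon^2/L).
\end{align*}
Applying it to the error of the best linear estimate of the Gaussian vector $Y$ from $V_2$ gives
\begin{align*}
2I(Y;V_2)&\ge\tr\big[(\Cov Y)^{-1}\mat C(\Cov V_2)^{-1}\mat C^\tp\big]\\
&=\epsilon^3\big(\tr\mat H+\epsilon\langle\mat A_n,\mat H\rangle-\epsilon\|\mat H\|^2\big)+O(n\epsilon^5)=\epsilon^3\tr\mat H+O(n\epsilon^5).
\end{align*}
Finally, $I(\hat Y;V_1V_2)\ge I(Y;V_2)-n\epsilon^5$, because $V_2\mkv Z\mkv Y$. Substitution in~\eqref{eq:phi} yields
\[
\Phi(p)\ge\tfrac1n\big(\tfrac12\|\mat H\|^2-c\tr\Pi\big)-O(L^{-1}\ln L).
\]
The error is uniform in $n$ and $\Pi$, so we may take the supremum. \hfill$\blacksquare$

\section{Proof of Lemma~\ref{lem:hard}}\label{app:hard}

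For $n\times n$ matrices write $\tau=\frac1n\tr$ and $\|X\|_\tau^2=\tau(X^\tp X)$, and let $\|X\|_{1,\tau}$ be the trace norm divided by $n$.

\subsection{From games to families of projections}

We use the theorem of~\cite{mip} in the real form recorded in~\cite[Theorem~5 and the discussion after it]{wyd}. From a Turing machine one can compute a finite two-player game, with questions $x,y$ and answers $a\in\mathcal A$, $b\in\mathcal B$, that has the following two properties. Call $(x,a,y,b)$ \emph{losing} if $(x,y)$ is asked with positive probability and $(a,b)$ is then rejected.
\begin{itemize}
\item If the machine halts, there are projective measurements $(P_{x,a})_a$ and $(P'_{y,b})_b$ on some $\mathbb R^n$ with $P_{x,a}P'_{y,b}=0$ for every losing tuple.
\item Otherwise, every finite-dimensional entangled strategy wins with probability at most $1/2$.
\end{itemize}
For arbitrary projections $P_{x,a},P'_{y,b}$ on $\mathbb R^n$, put
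\[
\lambda=\sum_x\Big\|\mat I-\sum_aP_{x,a}\Big\|_\tau^2+\sum_y\Big\|\mat I-\sum_bP'_{y,b}\Big\|_\tau^2+\sum_{\text{losing}}\tau(P_{x,a}P'_{y,b})\ \ge0.
\]
If the machine halts, then $\lambda=0$ is attained. If it does not, we claim that $\lambda\ge(14|\mathcal A||\mathcal B|)^{-2}$ always.

Indeed, let $S=\sum_aP_{x,a}$, and define $R=\max(S,\mat I)^{-1/2}$ by the functional calculus. The matrices $RP_{x,a}R$ sum to $\min(S,\mat I)$. Adding $\mat I-\min(S,\mat I)$ to one of them gives a measurement $(E_{x,a})_a$ with
\[
\|E_{x,a}-P_{x,a}\|_\tau\le3\|\mat I-S\|_\tau\le3\sqrt\lambda .
\]
Define $E'_{y,b}$ in the same way. On a maximally entangled state, these measurements give the answers $(a,b)$ with probability $\tau(E_{x,a}E'_{y,b})$. So they lose with probability at most $\lambda+6|\mathcal A||\mathcal B|\sqrt\lambda$. This must be at least $1/2$, which proves the claim.

List all the projections as $P_1,\dots,P_d$. Expanding the squares shows that $\lambda$ is the total number of questions minus
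\[
q(P)=\sum_i\tau(P_i)-\sum_{i<j}w_{ij}\,\tau(P_iP_j),
\]
with known symmetric weights $w_{ij}\in\{0,1,2\}$. Thus an algorithm that approximates $q^*=\sup_{n,P}q(P)\ge0$ from the weights would decide the halting problem.

\subsection{From families of projections to one projection}

Fix a small rational $\delta>0$, and put $b_i=1-\frac12\sum_{j\ne i}w_{ij}$. Let $\mat D=\operatorname{diag}(1,\dots,d)$, and let $\mat B$ have entries
\[
B_{ii}=\delta^2b_i,\qquad B_{ij}=\tfrac12\delta|i-j|\sqrt{w_{ij}}\quad(i\ne j).
\]
Choose an integer $c\ge1$ that makes $\mat B+c\mat I-\frac12\mat D^2$ positive definite, and let $\mat S$ be the positive square root of this matrix. Set
\[
\mat A=\begin{pmatrix}\mat D&\mat S\\ \mat S&\mat S\mat D^{-1}\mat S\end{pmatrix}\succeq0 .
\]
Let $\Pi_{ij}$ be the $n\times n$ blocks of a projection $\Pi$, and let $\mat D_n=\mat D\otimes\mat I_n$. From
$\|\Pi\mat D_n\Pi\|^2=\tr(\Pi\mat D_n^2)-\frac12\|\Pi\mat D_n-\mat D_n\Pi\|^2$ we get
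$v(\mat A,c)=\frac12\|\mat S\mat D^{-1}\mat S\|^2+\sup_{n,\Pi}f(\Pi)$, where
\[
f(\Pi)=\delta^2\sum_ib_i\,\tau(\Pi_{ii})+\sum_{i<j}\Big(\delta(j-i)\sqrt{w_{ij}}\,\tau(\Pi_{ij})-\tfrac12(j-i)^2\|\Pi_{ij}\|_\tau^2\Big).
\]
It remains to show that
\begin{equation}\label{eq:pert}
\sup f=\delta^2q^*+O(\delta^3),
\end{equation}
where, here and below, the constants are computable from $d$. Approximations of $v$ then give approximations of $q^*$.

Given projections $P_i$, put $T_{ij}=P_i(\mat I-P_j)+(\mat I-P_i)P_j$. Then $\tau(T_{ij})=\|T_{ij}\|_\tau^2=\tau(P_i)+\tau(P_j)-2\tau(P_iP_j)$, and so
\begin{equation}\label{eq:qT}
q(P)=\sum_ib_i\,\tau(P_i)+\tfrac12\sum_{i<j}w_{ij}\|T_{ij}\|_\tau^2 .
\end{equation}

\subsubsection{Lower bound}
Let $\Pi_0=\bigoplus_iP_i$. Let $X$ be the symmetric matrix with blocks $X_{ii}=0$ and $X_{ij}=\sqrt{w_{ij}}\,T_{ij}/|i-j|$. Then $X=\Pi_0X+X\Pi_0$. Hence the skew-symmetric matrix $\Omega=X\Pi_0-\Pi_0X$ satisfies $\Omega\Pi_0-\Pi_0\Omega=X$. The projection $\Pi=\exp(\delta\Omega)\Pi_0\exp(-\delta\Omega)$ therefore equals $\Pi_0+\delta X+O(\delta^2)$ in operator norm. By~\eqref{eq:qT}, $f(\Pi)=\delta^2q(P)+O(\delta^3)$.

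\subsubsection{Upper bound}
We may assume that $f(\Pi)\ge0$. Since $|\tau(\Pi_{ij})|\le\|\Pi_{ij}\|_\tau$, this forces $\|\Pi_{ij}\|_\tau=O(\delta)$ for $i\ne j$. The diagonal blocks of $\Pi^2=\Pi$ then give $\tau(\Pi_{ii}-\Pi_{ii}^2)=O(\delta^2)$. Round the eigenvalues of $\Pi_{ii}$ to the nearer of $0$ and $1$. The resulting projection $P_i$ satisfies
\[
\|\Pi_{ii}-P_i\|_\tau^2\le\|\Pi_{ii}-P_i\|_{1,\tau}=O(\delta^2).
\]
For $i\ne j$, the off-diagonal blocks of $\Pi^2=\Pi$ and the Cauchy--Schwarz inequality give
\[
\|\Pi_{ij}-P_i\Pi_{ij}-\Pi_{ij}P_j\|_{1,\tau}=O(\delta^2).
\]
Multiply on the left and right by $P_i,P_j$, or by $\mat I-P_i,\mat I-P_j$. This shows that $P_i\Pi_{ij}P_j$ and $(\mat I-P_i)\Pi_{ij}(\mat I-P_j)$ are $O(\delta^2)$ in the same norm. Hence $\tau(\Pi_{ij})=\tau(T_{ij}^\tp\Pi_{ij})+O(\delta^2)$. Completing the square bounds the $(i,j)$ term of $f$ by $\frac12\delta^2w_{ij}\|T_{ij}\|_\tau^2+O(\delta^3)$. By~\eqref{eq:qT}, $f(\Pi)\le\delta^2q(P)+O(\delta^3)$. This proves~\eqref{eq:pert} and the lemma. \hfill$\blacksquare$

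\end{document}
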